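\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newcommand{\eps}{\epsilon}
\newcommand{\tO}{\widetilde O}
\newcommand{\tOm}{\widetilde\Omega}

\title{Nearly tight bounds for fully dynamic connectivity\\ with adjacency lists and bounded space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
In the bounded-space dynamic model, an algorithm with $S$ words of memory watches a changing graph that it can read but cannot annotate. After each edge update it must report whether two fixed vertices are connected. For adjacency lists with both insertions and deletions, the best published lower bound on the amortized update time is $\tOm(n/S)$, and it has been matched only on forests of bounded degree.

We determine the tradeoff for sorted adjacency lists, at every density and every space bound, up to an arbitrarily small loss in the exponent. For graphs with $n$ vertices and at most $m\ge n$ edges, let $\tau=\min\{m/S,\,n^2/S^2\}$. For every constant $\eps>0$ we give a randomized algorithm that uses $\tO(S)$ words and expected amortized time $\tO(\tau^{1+\eps})$ per update, and we prove that amortized time $\tOm(\tau)$ is necessary. The lower bound also holds for unsorted lists, where it shows that deletions make the problem polynomially harder. On graphs of bounded degree the algorithm also works with unsorted lists.
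\end{abstract}

\section{Introduction}
Connectivity is a basic question to ask about a network whose links come and go. The usual dynamic data structures answer it in polylogarithmic time per update, but they keep at least one word for every vertex~\cite{HLT,KKM,GKKT}. This may be too much for a process that only monitors a network stored by someone else. Such a process can make up for its small memory by reading the network again, and it is natural to ask how much reading is needed.

Aryanfard, Henzinger, Kuszmaul, Nogler and Vassilevska Williams~\cite{AHKNV} recently formalized this question. An algorithm has $S$ words of working memory and read-only access to the current graph. It is told of each update, and must then say whether two fixed vertices $s$ and $t$ are connected. For adjacency lists and insertions only, they show that the worst-case update time is $\widetilde\Theta(n^2/S^2)$ and that amortized time $\tO(n/S)$ is achievable.

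Much less is known when edges can also be deleted. For this \emph{fully dynamic} problem, \cite{AHKNV} proves an amortized lower bound of $\tOm(n/S)$ and matches it on forests of bounded degree. For other graphs one can rerun a static algorithm after every update, which takes time $\tO(m+n^2/S)$ on sorted lists~\cite{Kos}. This leaves a gap of a factor $n$ even at maximum degree three. The goal of this paper is to close that gap.

\subsection{Our Results and Techniques}
Suppose the graph never has more than $m$ edges, where $m\ge n$, and let
\[
\tau=\min\{m/S,\ n^2/S^2\}.
\]
\begin{itemize}
\item We show that every fully dynamic algorithm needs $\tOm(\tau)$ amortized probes per update, whether or not the lists are sorted (Theorem~\ref{thm:lower}). For dense graphs this squares the previous bound. It also rules out a possibility left open in~\cite{AHKNV}, namely a fully dynamic algorithm as fast as their amortized algorithm for insertions.
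\item For sorted lists, we give an algorithm with $\tO(S)$ words and expected amortized update time $\tO(\tau^{1+\eps})$, for all graphs and all $1\le S\le n$ (Theorem~\ref{thm:upper}).
\item For lists in arbitrary order, the same algorithm is slower by at most a factor of the maximum degree (Corollary~\ref{cor:unsorted}). On all graphs of bounded degree it takes time $\tO((n/S)^{1+\eps})$, nearly matching the lower bound of~\cite{AHKNV}.
\end{itemize}

The algorithm remembers which of a few random landmarks are joined by certain random walks. There are two obstacles. First, a simple random walk can need $k^2$ steps to travel between landmarks at distance $k$. We bias the walk by adding shortcuts between sampled vertices that are among \emph{each other's} nearest neighbors. Long shortcuts are expensive to find but rare, and the shortcuts bring every vertex within a few hops of a landmark. Second, when an edge is deleted we must find the walks that used it. We generate the walks by randomly pairing the edge ends at each vertex. A walk can then be retraced from any of its edges, and few walks use any one edge.

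One round of this construction shrinks the graph by a large polylogarithmic factor, at the price of a much smaller polylogarithmic overhead. We repeat it until the graph fits in memory. The intermediate graphs are never stored.

\subsection{Background and Related Work}
\noindent{\bf Static time-space tradeoffs.} Random walks decide undirected connectivity in logarithmic space~\cite{AKLLR}. Broder et al.~\cite{BKRU} introduced landmarks to trade space for time. Their tradeoff was improved by Feige~\cite{Feige} and by Kosowski~\cite{Kos}, who assumes access to the graph of the kind that sorted lists provide. A sequence of implicit graphs, with the degree reduced after each round, is also the outline of Reingold's algorithm~\cite{Rei}.

\smallskip\noindent{\bf Dynamic vertex sparsifiers.} Durfee et al.~\cite{DGGP} summarize a graph by random walks between terminals. They make the ends of each updated edge terminals and rebuild periodically. Chen et al.~\cite{CGHPS} develop vertex sparsification into a general method for dynamic problems. We follow this plan, but cannot afford to store the walks. The final summary is kept in a sketch-based data structure~\cite{AGM,KKM,GKKT}.

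\smallskip\noindent{\bf Shortcuts.} Joining sampled vertices to nearby sampled vertices at several densities is the idea of the Thorup--Zwick emulator~\cite{TZ}, which is also a hopset~\cite{HP}. Fraigniaud and Giakkoupis~\cite{FG} use links that depend on ball sizes for routing in arbitrary graphs. We additionally need small degrees, and each shortcut must be discoverable from any vertex that it bypasses.

\smallskip\noindent{\bf Lower bounds.} The worst-case bound of~\cite{AHKNV} uses many disjoint cliques, and so does ours. We combine them with the switched double covers of Borodin, Ruzzo and Tompa~\cite{BRT} and an elementary form of the direct product theorem for OR~\cite{KSW}.

\section{Preliminaries}
The input is a simple undirected graph $G$ on $[n]$, initially empty, with at most $m$ edges at any time. The algorithm knows $n$, $m\ge n$, $s$, $t$ and $S\le n$. A \textbf{probe} returns the degree of a vertex or its $j$th neighbor, in the graph as it was before the current update. The lists are \textbf{sorted} if neighbors appear in increasing order. A word has $\Theta(\log n)$ bits, and all writable memory is counted.

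The update sequence has polynomial length and is fixed in advance. As in~\cite{AHKNV}, this also covers an adversary who sees only the answers, since correct answers reveal nothing about the random choices. ``With high probability'' means with probability $1-n^{-c}$ for any desired constant $c$. The notation $\tO$ hides powers of $\log n$ whose exponent may depend on $\eps$. We assume that $n$ is large.

Let $\mathrm{rank}(v,w)$ be the number of neighbors of $v$ that are at most $w$. On sorted lists it takes $O(\log n)$ probes. Binary search on ranks tests adjacency and finds next and previous neighbors. If we store the edges in which another graph differs from $G$ in search trees, we can compute ranks in that graph too. All of these operations take time $\tO(1)$, and the algorithm reads $G$ in no other way.

Let $\Lambda=\Theta(\log n)$ be a multiple of $16$, with a sufficiently large implied constant. Random choices attached to vertices are made by $q$-wise independent hash functions, for a sufficiently large polylogarithmic $q$. These take $\tO(1)$ space and time. We ignore the rounding of probabilities, whose total effect can be made $n^{-c}$. We use two standard facts. A procedure that adaptively reads at most $q$ hash values behaves as it would under full independence. Also, if $Y$ is a sum of $q$-wise independent indicators with mean $\mu$, then by~\cite{BR}, with high probability
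\begin{equation}\label{eq:tail}
Y\le 2\mu+\Lambda,\qquad\text{and}\qquad Y>0\ \text{ if }\mu\ge\Lambda .
\end{equation}

Finally, we use the data structure of Kapron, King and Mountjoy, in the small-space form of Gibb et al.

\begin{theorem}[\cite{KKM,GKKT}]\label{thm:sketch}
Consider an initially empty multigraph on $\nu\le\mathrm{poly}(n)$ vertices whose edges have distinct $O(\log n)$-bit names. For any fixed sequence of $\mathrm{poly}(n)$ edge insertions, edge deletions and connectivity queries, all queries can be answered correctly with high probability using $\tO(\nu)$ words and $\tO(1)$ time per operation.
\end{theorem}

The result is stated there for simple graphs, with error probability measured in terms of $\nu$. The structure records an edge outside its spanning forest only by XORing the edge's name, which includes its endpoints, into hashed counters at those endpoints. So named parallel edges, and $\log n$ in place of $\log\nu$, affect only the logarithmic factors. Its empty tables can be initialized lazily.

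\section{A lower bound on the amortized update time}
We begin with the lower bound, whose proof shows where the two terms of $\tau$ come from. With $B$ bits, an algorithm cannot remember the state of $100B$ separate gadgets. It therefore has to read many of them again, and each can have about $\min\{m/B,n^2/B^2\}$ edges.

\begin{theorem}\label{thm:lower}
Let $2\le B\le n/2000$. Suppose a fully dynamic algorithm uses $B$ bits, and on every update sequence all its answers are correct with probability at least $2/3$. Then on some sequence of $O(m)$ updates it makes $\Omega(\min\{m/B,n^2/B^2\})$ expected probes per update, even if the lists are sorted.
\end{theorem}
\begin{proof}
Let $g=100B$ and $d=\lfloor\min\{(n-2)/(2g),\sqrt{(m-2)/g}\}\rfloor\ge3$. We build $g$ disjoint gadgets, none containing $s$ or $t$. A gadget has vertices $(i,a)$ for $i\in[d]$ and $a\in\{0,1\}$, where $(i,0)$ and $(i,1)$ get consecutive numbers. Each pair $i<j$ has a sign $\sigma_{ij}\in\{0,1\}$, and $(i,a)$ is joined to $(j,a\oplus\sigma_{ij})$. The signs $\sigma_{1j}$ are always $0$, and the other $f=\binom{d-1}{2}$ signs are free. Thus $(1,0)$ and $(1,1)$ are connected exactly when some free sign is $1$. Changing a sign takes four updates, and the answer to a probe depends on at most one sign.

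We build the gadgets with all signs $0$ and then run $\lceil m/g\rceil$ rounds, each with three phases. First, independently in each gadget with probability $1/8$, we set one uniformly random free sign to $1$. Second, for each gadget in turn, we join $s$ to $(1,0)$ and $t$ to $(1,1)$, and then delete these two edges. Third, we reset the signs. There are $O(m)$ updates in all.

The updates of the second phase do not depend on the signs. So if we fix the memory contents at its start and the random bits used during it, the algorithm becomes a decision tree that reads signs and outputs $g$ ORs. We bound the probability that this tree is correct and makes at most $gf/4$ probes.

By a Chernoff bound, more than $g/4$ gadgets contain a $1$ with probability at most $e^{-g/24}$. Consider a leaf of depth at most $gf/4$ at which at most $g/4$ ones have been seen. In at least $g/4$ gadgets, no $1$ has been seen and the fraction $x$ of free signs read is at most $1/2$. Conditioned on reaching the leaf, the gadgets are independent, and the OR of each such gadget is $1$ with probability $(1-x)/(8-x)\in[1/15,1/8]$. The probability we are bounding is therefore at most
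\[
e^{-g/24}+(14/15)^{g/4}\le 2e^{-g/60}.
\]
Summing over the $2^B$ memory contents gives less than $1/3$. Hence in every round the algorithm makes more than $gf/4$ probes with probability at least $1/3$. The expected total is $\Omega(mf)$, and $f=\Omega(\min\{m/B,n^2/B^2\})$.
\end{proof}

\section{Shrinking graphs of degree three}
In this section we describe one round of the algorithm. Let $H$ be a graph of polynomial size and maximum degree three, possibly with parallel edges. We call its vertices \emph{nodes}. Nodes and edges have $O(\log n)$-bit names. Some nodes, recognizable from their names, are \emph{anchors}; these must survive every round. A \emph{call} at a node returns its incident edges.

The graph $H$ itself does not change. We model updates by a growing set $T$ of terminal nodes and a growing set $F$ of deleted edges. A \emph{request} either adds a node to $T$, or adds an edge to $F$ and its ends to $T$.

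Fix a constant integer $J\ge2$, and set
\[
k=\Lambda^{J-1},\qquad \Pi=\Lambda^{20},\qquad \Gamma=\Lambda^{60}.
\]
We have not optimized the exponents. What matters is that $\Gamma$ does not depend on $J$.

We will select some nodes of $H$, including all anchors, as \emph{landmarks}. They can be recognized without any calls. The new graph $H'$ has a path $(a,1),\dots,(a,\Pi)$ for each landmark $a$, and a matching of further edges called \emph{strands}. The node $(a,p)$ is an anchor if $a$ is one. We identify $a$ with $(a,1)$.

\begin{theorem}\label{thm:round}
Suppose $H$ has $N$ nodes that are not anchors, and fix a sequence of requests. Hash functions occupying $\tO(1)$ words define a graph $H'$ of the above form such that the following hold with high probability.
\begin{enumerate}
\item[(a)] $H'$ has at most $\Gamma(N/k+1)$ nodes that are not anchors.
\item[(b)] A call to $H'$ can be answered with $\Gamma k$ calls to $H$. Calling every node of $H'$ once takes at most $\Gamma$ calls at each anchor of $H$, and at most $\Gamma(N+k)$ further calls.
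\item[(c)] We can maintain sets $T',F'$ for $H'$ and an explicit graph $X$ on nodes of $H$. Each request to $H$ causes at most $\Gamma k$ calls to $H$, at most $\Gamma$ requests to $H'$, and at most $\Gamma$ changes to $X$ and the other stored data. The set $F'$ contains only strands, and $T'$ contains every landmark in $T$ or $X$. At all times, any two nodes of $H$ that are terminals or anchors are connected in $H-F$ if and only if they are connected in $(H'-F')\cup X$.
\end{enumerate}
Apart from its calls to $H$, answering a call or a request takes $\tO(1)$ time and scratch space.
\end{theorem}

We first add shortcuts to $H$, then define the strands, and finally show that they preserve connectivity after deletions.

\subsection{Shortcuts}
Write $d$ for distance in $H$ and $B(x,\ell)$ for the closed ball of radius $\ell$. Let $b_j=\Lambda^j$. For $0\le j<J$, put each non-anchor node into a set $A_j$ with probability $\min\{1,\Lambda/b_j\}$. Let $N_j(x)$ be the largest ball around $x$ with at most $b_{j+1}$ nodes.

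Two distinct nodes $x,y\in A_j$ are joined by a \emph{shortcut} if $y\in N_j(x)$ and $x\in N_j(y)$. The shortcut stands for the lexicographically first shortest path from its smaller end to its larger end. Let $H^+$ be $H$ together with all shortcuts, and let $d^+$ count hops in $H^+$.

The \emph{weight} $w(x)$ is the largest $b_j$ with $x\in A_j$, and anchors have weight $1$. Thus $1\le w(x)\le k$. By~\eqref{eq:tail} we may assume that:
\begin{itemize}
\item every ball with more than $b_j$ nodes and no anchor meets $A_j$;
\item $|A_j\cap N_j(x)|\le3\Lambda^2$ for all $x$ and $j$;
\item the non-anchor nodes have total weight at most $\sum_j b_j|A_j|\le\Lambda^2(N+k)$.
\end{itemize}
Then $H^+$ has maximum degree at most $\Lambda^3$. Breadth-first search finds $N_j(x)$ with $b_{j+1}$ calls. To list the edges of $H^+$ at $x$, we search from $x$ and from each candidate partner, which takes at most $\Lambda^4w(x)$ calls. At an anchor, one call is enough.

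\begin{lemma}\label{lem:hops}
If $B(x,d(x,y))$ has at most $b_J$ nodes and no anchor, then $d^+(x,y)\le h$, where $h=O((\log\Lambda)^J)$.
\end{lemma}
\begin{proof}
We prove a bound $h_j$ for balls of at most $b_j$ nodes by induction, starting from $h_0=0$. Suppose $B=B(x,d(x,y))$ has at most $b_{j+1}$ nodes and no anchor. We advance along a shortest path from $x$ to $y$. Say we are at $z$, at distance $\delta$ from $y$, and note that $B(z,\delta)\subseteq B$. If $\delta<5$ we finish along edges of $H$. Otherwise let $z'$ be $\ell=\lfloor\delta/5\rfloor$ steps further along the path. We claim that $d^+(z,z')\le2h_j+3$.

If $B(z,\ell)$ or $B(z',\ell)$ has at most $b_j$ nodes, this follows by induction. Otherwise the smallest ball around $z$ with more than $b_j$ nodes has radius at most $\ell$ and contains some $a\in A_j$. This node is within one edge of a ball around $z$ with at most $b_j$ nodes, so $d^+(z,a)\le h_j+1$. Choose $a'$ for $z'$ in the same way. Then $d(a,a')\le3\ell$, and the balls of radius $3\ell$ around $a$ and $a'$ lie in $B(z,5\ell)\subseteq B$. So $a$ and $a'$ are equal or joined by a shortcut, which proves the claim.

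We reach $y$ after $O(\log b_J)$ such advances. Hence $h_{j+1}=O(\log\Lambda)\cdot(2h_j+3)$.
\end{proof}

Since $n$ is large, we have $2h+3\le\Lambda$.

\subsection{Walks that can be retraced}
Using a new hash function, we make each non-anchor node $x$ a landmark with probability $w(x)/k$. Thus nodes that are expensive to visit are more likely to stop a walk. By~\eqref{eq:tail}, any fixed set of weight at least $k\Lambda=b_J$ contains a landmark with high probability. We may assume this for all balls.

We now form $\Lambda^3$ independent \emph{layers}. In each layer we replace every edge of $H^+$ by $M=\Lambda^{14}$ parallel copies. At every node we pair up the incident half-edges of the layer by a uniformly random perfect matching, obtained by hashing the node's name. A \emph{trail} is a walk that always leaves a node by the partner of the half-edge on which it arrived. Trails can be followed in either direction.

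The matchings are independent of the choice of landmarks. So with high probability:
\begin{quote}
$(*)$ The trail leaving along any half-edge reaches a landmark, or closes up, by the time the distinct nodes it has entered have total weight $k\Lambda$.
\end{quote}
Until it closes up, a trail visits each node at most $\Lambda^3M$ times. So under $(*)$, following it this far takes at most $\Lambda^{23}k$ calls.

A node has at most $\Lambda^3\cdot M\cdot\Lambda^3=\Pi$ half-edges over all layers, which we number in order of their names. Suppose the trail leaving landmark $a$ along its $p$th half-edge first reaches a landmark $a'$ along the $p'$th half-edge of $a'$. This trail is a strand, and in $H'$ it joins $(a,p)$ to $(a',p')$. This completes the definition of $H'$.

\subsection{Connectivity after deletions}
Fix $T$ and $F$. Call an edge of $H^+$ \emph{bad} if it is in $F$, or is a shortcut whose path uses an edge of $F$. The other edges are \emph{good}. The good edges have the same connected components as $H-F$.

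Let $Z$ consist of $T$ and the ends of all bad edges, and let $U$ consist of $Z$ and all landmarks. A \emph{piece} is a trail with both ends in $U$ and no interior node in $U$. It is good unless it is a single copy of a bad edge. Since bad edges have both ends in $U$, good pieces use only good edges.

\begin{lemma}\label{lem:connect}
With high probability, any two nodes of $U$ that are connected in $H-F$ are connected by good pieces.
\end{lemma}
\begin{proof}
Condition on the sets $A_j$ and the landmarks. By Markov's inequality we may assume that a layer with fully independent matchings would violate $(*)$ with probability at most $1/(6\Lambda)$. Let $Y$ be a component of $H-F$, and split $U\cap Y$ into nonempty sets $U_0$ and $U_1$. We claim that one layer contains a good piece between $U_0$ and $U_1$ with probability at least $1/(3\Lambda)$.

First, every $x\in Y$ is within $h+1$ hops of $U$ in $H^+$. Indeed, if the nearest landmark is at distance $\ell\ge1$ in $H$, then $B(x,\ell-1)$ has no anchor and fewer than $b_J$ nodes, so Lemma~\ref{lem:hops} applies. If the component of $x$ in $H$ has no landmark, the lemma applies to that whole component. Stopped at its first node in $U$, the resulting path uses only good edges.

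Assign each node of $Y$ to the side of the node of $U$ that it reaches in this way. Some edge of $Y$ joins the two sides. So a shortest good path $P$ from $U_0$ to $U_1$ has at most $2h+3\le\Lambda$ edges. Its set $I$ of interior nodes avoids $U$. If $I$ is empty, a copy of $P$ is the required piece, so suppose it is not.

For now let the matchings be fully independent. From each half-edge at $I$, reveal the trail until it reaches $I\cup U$. Replace each of these trails by one edge, and contract $U_0$ and $U_1$ to nodes $0$ and $1$. We obtain a multigraph $R$ on $I\cup\{0,1\}$. The nodes of $I$ have degrees between $M$ and $\Lambda^3M$, and consecutive nodes of $P$ are joined by at least $M$ edges. The matchings at $I$ have not yet been read.

Consider the simple random walk on $R$, stopped at $\{0,1\}$. Its expected number of visits to $z\in I$ is at most the degree of $z$ times the effective resistance between $z$ and $\{0,1\}$~\cite[Chapter~2]{LP}. This is at most $\Lambda^3M\cdot\Lambda/M$. So from any start the walk has expected length at most $\Lambda^5$.

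Let $f(x)$ be the probability that the walk from $x$ ends at $1$. Some edge $xy$ of $P$ has $|f(x)-f(y)|\ge1/\Lambda$. Independent walks from $x$ and $y$ then end at different nodes with probability
\[
f(x)(1-f(y))+f(y)(1-f(x))\ge1/\Lambda .
\]
Their total length exceeds $\lambda=8\Lambda^6$ with probability at most $1/(4\Lambda)$.

Now extend one copy of $xy$ to a trail in both directions, revealing the matchings at $I$ as we go. We can couple this trail with the two walks so that they agree until a walk picks a half-edge that has been met before. This happens within $\lambda$ steps with probability at most $\lambda(2\lambda+2)/M\le1/(4\Lambda)$. So with probability at least $1/(2\Lambda)$ the trail joins $0$ to $1$, and gives the required piece.

If $(*)$ holds, this experiment reads the matchings of at most $\Lambda^{20}k\le q$ nodes. Abandoning it when it would read more costs probability at most $1/(6\Lambda)$. The truncated experiment behaves identically under $q$-wise independence, which proves the claim.

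Finally, reveal the layers one at a time. The good pieces seen so far divide $U$ into classes. Call a class incomplete if it is not all of $U\cap Y$ for its component $Y$. In the next layer, each incomplete class is joined to another with probability at least $1/(3\Lambda)$. So the expected number of incomplete classes shrinks by a factor of $1-1/(6\Lambda)$ in each layer. With high probability none is left after $\Lambda^3$ layers.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:round}]
Part (a) follows from~\eqref{eq:tail} and the bound on the total weight.

For (b), a call at $(a,p)$ follows at most one strand. If we call every node of $H'$, each strand is followed twice. Each half-edge lies on at most one strand, so the edges at any node of $H^+$ are listed at most $3\Pi$ times. This takes $3\Pi$ calls at each anchor, and at most $3\Pi\cdot\Lambda^4\cdot\Lambda^2(N+k)$ further calls.

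For (c), let $F'$ be the set of strands that visit $Z$, at an end or otherwise. Let $X$ contain the nodes of $Z$ and one edge for each good piece with an end in $Z$. The pieces with no end in $Z$ are exactly the strands outside $F'$. So contracting the path of each landmark in $(H'-F')\cup X$ gives the graph of good pieces on $U$. Lemma~\ref{lem:connect}, with a union bound over the requests, proves the statement about connectivity.

It remains to maintain these objects. We store $Z$, the bad edges and $X$, with each piece indexed by its two end half-edges. Suppose a node $z$ joins $Z$. From each of its half-edges we follow the trail until it reaches a landmark or closes up. The part up to the first node of $U$ is a piece. We remove any stored piece that has the same far half-edge, and we store the new piece if it is good. This removes all old pieces through $z$. If the trail reaches landmark $a$ along half-edge $p$, we request the strand at $(a,p)$ and the node $(a,1)$. If $z$ is a landmark, we also request $(z,1)$. All this takes $\Pi\Lambda^{23}k$ calls and causes $O(\Pi)$ changes and requests.

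Now suppose an edge $e$ with end $z$ joins $F$. Let $xy$ be a shortcut within $A_j$ whose path uses $e$, named so that $d(z,x)\le d(z,y)$. Then
\[
B(z,d(z,x))\subseteq B(x,d(x,y))\subseteq N_j(x),
\]
and hence $x\in A_j\cap N_j(z)$. So we find every newly bad shortcut by examining the shortcuts at no more than $3J\Lambda^2$ nodes. We add their ends and those of $e$, at most $\Lambda^7$ nodes, to $Z$. We then remove the copies of the newly bad edges from $X$. The totals are within the stated bounds.
\end{proof}

\section{Update time for general graphs}
\begin{theorem}\label{thm:upper}
For every constant $\eps>0$ and every $1\le S\le n$, fully dynamic $s$--$t$ connectivity on sorted lists can be maintained with $\tO(S)$ words and expected amortized update time
\[
\tO\big(\min\{m/S,\ n^2/S^2\}^{1+\eps}\big).
\]
With high probability all answers are correct.
\end{theorem}

We first remove the vertices of high degree, and then apply Theorem~\ref{thm:round} repeatedly to what remains. If a resource bound that holds with high probability is ever exceeded, the algorithm gives up, and we count this as an error.

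\subsection{Vertices of high degree}
If $m\le n^2/S$, call every vertex \emph{light}. Otherwise let $r=n/S$ and $\theta_0=\lceil r\Lambda\rceil$, and choose $\theta$ uniformly from $\{\theta_0+1,\dots,2\theta_0\}$. A vertex is \emph{heavy} if its current degree exceeds $\theta$, and light otherwise. In this case we also make each vertex a \emph{center} with probability $1/r$. These choices are made once.

By~\eqref{eq:tail} we may assume that there are $\tO(S)$ centers, and that at all times any $\theta_0$ cyclically consecutive neighbors of a heavy vertex include a center. We create one \emph{label} for each center, and two more labels $\hat s$ and $\hat t$. For a heavy $x$ with neighbor $w$, let $\phi(x,w)$ be the label of the first center in the cyclic list of $x$, starting at $w$. It can be computed in time $\tO(r)$.

We represent $G$ by two graphs. The graph $G^\circ$ has the vertices of $G$ and the labels as its vertices. It contains the edges $s\hat s$ and $t\hat t$, and all edges of $G$ between light vertices. Also, if a light vertex $v$ has heavy neighbors and $x$ is the first of them, $G^\circ$ has a \emph{tie} from $v$ to $\phi(x,v)$.

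The multigraph $K$ has only the labels as vertices. Each ordered pair of adjacent vertices of $G$ contributes the following edges, which are named after that pair.
\begin{itemize}
\item A pair $(x,w)$ with $x$ heavy joins $\phi(x,w)$ to $\phi(x,w')$, where $w'$ follows $w$ in the cyclic list of $x$. It also joins $\phi(x,w)$ to $\phi(w,x)$ if $w$ is heavy, and to $\hat x$ if $x\in\{s,t\}$.
\item A pair $(v,x)$ with $v$ light and $x$ heavy joins $\phi(x,v)$ to $\phi(x',v)$, where $x'$ is the next heavy neighbor of $v$, if there is one.
\end{itemize}

\begin{lemma}\label{lem:heavy}
The vertices $s,t$ are connected in $G$ if and only if $\hat s,\hat t$ are connected in $G^\circ\cup K$. An update to $G$ changes $\tO(1)$ edges of $G^\circ\cup K$ in expectation. These changes can be listed in expected time $\tO(\tau)$ with $\tO(1)$ words.
\end{lemma}
\begin{proof}
This is immediate if $m\le n^2/S$, so suppose $m>n^2/S$. Then $\tau=r^2$.

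The ends of every edge of $G^\circ\cup K$ stand for vertices that are connected in $G$. Conversely, represent a light vertex by itself, and a heavy vertex $x$ by the labels $\phi(x,\cdot)$, which are connected in $K$. The representatives of the two ends of any edge of $G$ are connected. For an edge from a light vertex to a heavy one, this uses the tie and the second kind of edge in $K$. Finally, $\hat s$ and $\hat t$ are joined to the representatives of $s$ and $t$.

Call an update exceptional if one of its ends is a center, or switches between light and heavy. This has probability at most $4/r$. Call an edge $xw$ touched if it is the updated edge, or $x$ switches, or $\phi(x,w)$ changes. An ordinary update touches one edge. An exceptional update touches $O(\theta)$ edges, because a switching vertex has degree at most $\theta+1$ and consecutive centers in a heavy list are at most $\theta_0$ places apart.

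A touched edge affects only itself, the ties at its ends, the contributions of its two ordered pairs, and the contributions of the pairs that precede these, in the sense of the two rules above, before or after the update. These $O(1)$ items can be found and evaluated in time $\tO(r)$. For an exceptional update we can therefore run through all affected items in time $\tO(r^2)$. To list each item exactly once without storing the list, we repeat this pass to extract them in increasing order, in total time $\tO(r^3)$. Multiplying by the probability $4/r$ gives both bounds.
\end{proof}

\subsection{The algorithm}
Let $N=\Theta(m)$ if $m\le n^2/S$, and $N=\Theta(n\theta_0)$ otherwise. Put $\rho=N/S=\tO(\tau)$. Choose the constant $J$ so that $k/\Gamma\ge(2\Gamma^2)^{2/\eps}$, where we may assume $\eps\le1$. Let $L$ be the least integer with $(k/\Gamma)^L\ge\rho$, and let $Q=(2\Gamma^2)^L$. Then
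\begin{equation}\label{eq:params}
Q=\tO(\rho^{\eps/2}),\qquad k^L=\tO(\rho Q).
\end{equation}

The algorithm runs in epochs. It stores the updates of the current epoch, so it can still read the \emph{snapshot} of $G$ from the start of the epoch. We encode $G^\circ$ for the snapshot as a graph $H_0$ with maximum degree three and at most $N$ nodes.

Every vertex $v$ has a head node. If $v$ is light, two paths leave the head, each with one node for each neighbor of $v$, in sorted order. On the first path, the node for a light neighbor $w$ is joined to the node for $v$ on the first path of $w$. The second path is cut off at the first heavy neighbor $x$, if there is one. Its last node is then an anchor with label $\phi(x,v)$, and its last edge represents the tie. The heads of $s$ and $t$ also have pendant anchors, with labels $\hat s$ and $\hat t$. A call to $H_0$ takes time $\tO(1)$, and its nodes can be enumerated in time $\tO(N)$.

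At the start of an epoch we draw new hash functions, and apply Theorem~\ref{thm:round} $L$ times to define $H_1,\dots,H_L$. Anchors inherit their labels. Each round adds $O(\log\Lambda)$ bits to a name, so names keep $O(\log n)$ bits. Write $T_i,F_i,X_i$ for the sets and the explicit graph belonging to $H_i$.

We keep $K$ in one structure from Theorem~\ref{thm:sketch} for the whole execution. At the start of an epoch we copy it to a working structure $\mathcal D$. We then enumerate the edges of $H_L$ and insert them into $\mathcal D$. Here and below, each anchor is replaced by its label. During the epoch, $\mathcal D$ holds
\begin{equation}\label{eq:top}
K\ \cup\ E^{\rm new}\ \cup\ X_0\cup\dots\cup X_{L-1}\ \cup\ (H_L-F_L),
\end{equation}
where $E^{\rm new}$ is the set of edges of $G^\circ$ inserted in this epoch and still present.

To process an update, we list its changes by Lemma~\ref{lem:heavy}. Changes to $K$ go to both structures. When a snapshot edge of $G^\circ$ is deleted, we request the corresponding edge of $H_0$. When an edge is inserted into $G^\circ$, we request the heads of those ends that are not labels, and add the edge to $E^{\rm new}$. Edges of $E^{\rm new}$ are deleted directly. We pass requests up through the rounds and apply the resulting changes to $\mathcal D$. We then report whether $\hat s$ and $\hat t$ are connected in $\mathcal D$.

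We count both the updates and the changes to $G^\circ$ in the epoch. If an update would take this count above $S/Q$, we instead apply only its changes to $K$, start a new epoch with the updated graph as its snapshot, and answer from the new $\mathcal D$. The first epoch starts from the empty graph, so in it we simply keep all of $G^\circ$ in $\mathcal D$.

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
We first show correctness. The graph $H_i$ and its requests depend only on the input, on $\theta$ and the centers, and on the hash functions of earlier rounds. So Theorem~\ref{thm:round} applies to every round of every epoch. Likewise, the operations given to the structures of Theorem~\ref{thm:sketch} do not depend on their random bits.

With anchors replaced by labels, $K\cup E^{\rm new}\cup(H_0-F_0)$ connects $\hat s$ to $\hat t$ exactly when $K\cup G^\circ$ does. For $i=0,\dots,L-1$ in turn, replace $H_i-F_i$ by $X_i\cup(H_{i+1}-F_{i+1})$. The rest of the graph meets $H_i$ only in $T_i$ and the anchors. Each new anchor $(a,p)$ is joined to $a$ by path edges, so giving it the label of $a$ creates no new connection. By Theorem~\ref{thm:round}(c), no replacement changes the answer. We arrive at~\eqref{eq:top}, so the answer is correct by Lemma~\ref{lem:heavy}.

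We next bound the space. By part (a), the number $N_i$ of non-anchor nodes in $H_i$ satisfies
\[
N_i\le N(\Gamma/k)^i+2\Gamma .
\]
In particular $N_L=\tO(S)$. A request to $H_0$ causes at most $\Gamma^i$ requests to $H_i$, and so adds $\tO(Q)$ stored words. An epoch has $O(S/Q)$ such requests. Thus the stored data and the number of vertices of $\mathcal D$ are both $\tO(S)$. The recursion has depth $L=O(\log n)$ and uses $\tO(1)$ scratch space.

It remains to bound the time. By part (b), a call to $H_i$ takes time at most $\mu_i=(2\Gamma k)^i\mu_0$, where $\mu_0=\tO(1)$ is large enough to cover the local work of any one call or request. By part (c) and~\eqref{eq:params}, a request to $H_0$ takes time
\[
O\Big(\sum_{i<L}\Gamma^i\cdot\Gamma k\mu_i\Big)=\tO(Qk^L)=\tO(\rho Q^2).
\]
This also covers the resulting $O(Q)$ operations on $\mathcal D$ and the labels they need.

Let $\kappa_i$ be the time to call every node of $H_i$ once. Then $\kappa_0=\tO(N)$. The graph $H_i$ has at most $\Gamma^iN$ nodes, so part (b) gives
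\[
\kappa_{i+1}\le\Gamma\kappa_i+\Gamma(N_i+k)\mu_i+\Gamma^{i+1}N\mu_0 .
\]
For $i<L$ we have $N(\Gamma/k)^i\ge1$, and hence $(N_i+k)\mu_i=\tO(N(2\Gamma^2)^i)$. It follows that $\kappa_L=\tO(NQ)$. Landmarks are recognized without calls, so the nodes of $H_L$ can be enumerated within the same time. There are $O(n\Gamma^L)$ anchors in $H_L$, and each label takes time $\tO(N/n)$ to compute. So starting an epoch takes time $\tO(NQ)$.

We charge this to the more than $S/Q$ updates and changes that ended the previous epoch, at $\tO(\rho Q^2)$ each. By Lemma~\ref{lem:heavy}, an update causes $\tO(1)$ changes in expectation. The expected amortized time is therefore $\tO(\rho Q^2)=\tO(\tau^{1+\eps})$.
\end{proof}

Ranks do not depend on the order of the lists, and can always be computed by scanning a list. This gives the following.

\begin{corollary}\label{cor:unsorted}
Suppose the lists are in an arbitrary order, which may change with every update, and the maximum degree never exceeds $\Delta$. Then Theorem~\ref{thm:upper} holds with the time multiplied by $\Delta$. For bounded $\Delta$, the expected amortized update time is $\tO((n/S)^{1+\eps})$.
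\end{corollary}

We remark that the same bounds hold for connectivity queries between arbitrary vertices $u$ and $v$. One takes $s$ and $t$ to be two extra vertices and temporarily joins them to $u$ and $v$.

\section{Conclusion}
We have shown that the amortized cost of fully dynamic connectivity on sorted adjacency lists is $\min\{m/S,n^2/S^2\}$, up to polylogarithmic factors and an arbitrarily small loss in the exponent. Several questions remain. For unsorted lists with large degrees our bounds do not match, because retracing a walk requires finding a given neighbor in a list. We also do not know whether the loss in the exponent can be removed, or whether the upper bound can be made to hold for every single update. Finally, our lower bound relies on deletions. For insertions alone, the gap between $\tOm(\sqrt{n/S})$ and $\tO(n/S)$ amortized time left in~\cite{AHKNV} is still open.

\begin{thebibliography}{99}
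\bibitem{AGM} K.~J. Ahn, S.~Guha, and A.~McGregor. Analyzing graph structure via linear measurements. In \emph{SODA}, 2012.
\bibitem{AKLLR} R.~Aleliunas, R.~M. Karp, R.~J. Lipton, L.~Lov\'asz, and C.~Rackoff. Random walks, universal traversal sequences, and the complexity of maze problems. In \emph{FOCS}, 1979.
\bibitem{AHKNV} B.~Aryanfard, M.~Henzinger, J.~Kuszmaul, J.~Nogler, and V.~Vassilevska Williams. Connectivity in a new bounded-space dynamic model. arXiv:2611.08351, 2026.
\bibitem{BR} M.~Bellare and J.~Rompel. Randomness-efficient oblivious sampling. In \emph{FOCS}, 1994.
\bibitem{BRT} A.~Borodin, W.~L. Ruzzo, and M.~Tompa. Lower bounds on the length of universal traversal sequences. In \emph{STOC}, 1989.
\bibitem{BKRU} A.~Z. Broder, A.~R. Karlin, P.~Raghavan, and E.~Upfal. Trading space for time in undirected $s$-$t$ connectivity. \emph{SIAM J. Comput.}, 23(2), 1994.
\bibitem{CGHPS} L.~Chen, G.~Goranci, M.~Henzinger, R.~Peng, and T.~Saranurak. Fast dynamic cuts, distances and effective resistances via vertex sparsifiers. In \emph{FOCS}, 2020.
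\bibitem{DGGP} D.~Durfee, Y.~Gao, G.~Goranci, and R.~Peng. Fully dynamic spectral vertex sparsifiers and applications. In \emph{STOC}, 2019.
\bibitem{Feige} U.~Feige. A spectrum of time-space trade-offs for undirected $s$-$t$ connectivity. \emph{J. Comput. Syst. Sci.}, 54(2), 1997.
\bibitem{FG} P.~Fraigniaud and G.~Giakkoupis. On the searchability of small-world networks with arbitrary underlying structure. In \emph{STOC}, 2010.
\bibitem{GKKT} D.~Gibb, B.~Kapron, V.~King, and N.~Thorn. Dynamic graph connectivity with improved worst case update time and sublinear space. arXiv:1509.06464, 2015.
\bibitem{HLT} J.~Holm, K.~de Lichtenberg, and M.~Thorup. Poly-logarithmic deterministic fully-dynamic algorithms for connectivity, minimum spanning tree, 2-edge, and biconnectivity. \emph{J. ACM}, 48(4), 2001.
\bibitem{HP} S.-E. Huang and S.~Pettie. Thorup--Zwick emulators are universally optimal hopsets. \emph{Inf. Process. Lett.}, 142, 2019.
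\bibitem{KKM} B.~Kapron, V.~King, and B.~Mountjoy. Dynamic graph connectivity in polylogarithmic worst case time. In \emph{SODA}, 2013.
\bibitem{KSW} H.~Klauck, R.~\v{S}palek, and R.~de Wolf. Quantum and classical strong direct product theorems and optimal time-space tradeoffs. \emph{SIAM J. Comput.}, 36(5), 2007.
\bibitem{Kos} A.~Kosowski. Faster walks in graphs: A $\tO(n^2)$ time-space trade-off for undirected $s$-$t$ connectivity. In \emph{SODA}, 2013. arXiv:1204.1136.
\bibitem{LP} R.~Lyons and Y.~Peres. \emph{Probability on Trees and Networks}. Cambridge University Press, 2016.
\bibitem{Rei} O.~Reingold. Undirected connectivity in log-space. \emph{J. ACM}, 55(4), 2008.
\bibitem{TZ} M.~Thorup and U.~Zwick. Spanners and emulators with sublinear distance errors. In \emph{SODA}, 2006.
\end{thebibliography}
\end{document}
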